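# Substitution in cyclic proofs can be removed locally

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saotome and Nakazawa proved that every sequent provable in the cyclic system $\mathrm{CLKID}^\omega$ is provable without the substitution rule. Their proof unfolds a cyclic proof into an infinite tree, lifts the substitutions, and builds new cycles. We give a half-page proof that leaves the cycles in place: each substitution is replaced by copies of one five-inference derivation that preserves its traces. We also show that one additional cut suffices for the whole proof, and that this cut cannot in general be avoided. The latter result answers the cut-free question left open by Saotome and Nakazawa.

## 1. Known results and what is new

$\mathrm{CLKID}^\omega$ is the cyclic sequent calculus for first-order logic with inductive definitions [1, 2]. Brotherston [1] asked whether its substitution rule can be eliminated. He suggested that it cannot, at least without cut (see the account in [3]). The main theorem of Saotome and Nakazawa is the following.

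**Theorem 1** ([3, Theorem 2]). *If $\Gamma\vdash\Delta$ is provable in $\mathrm{CLKID}^\omega$, then it is provable in $\mathrm{CLKID}^\omega$ without* (Subst).

Theirs is the only earlier proof of this theorem that I know. It uses seven lemmas and has five stages:

1. Cut and equality reduce the problem to *atomic* substitutions, whose values are variables or constants.
2. The cyclic proof is unfolded into an infinite proof.
3. Substitutions are lifted through every inference rule, while being kept inside a finite "partial-substitution closure".
4. A pigeonhole argument selects new buds and companions.
5. The global trace condition is recovered through maps back to the original proof.

They also show that atomic substitutions can be eliminated without adding any rule. They leave the general cut-free case open.

**What is new.** Section 3 proves Theorem 1 in full by a local replacement, with nothing corresponding to stages 2–4. The trace condition then takes a few lines. The key observation is that if $x$ does not occur in $t$, then $x$ is not free in $\Gamma[t/x]\vdash\Delta[t/x]$. So *$x$ itself* can serve as an eigenvariable, and rewriting $t$ to $x$ returns exactly the sequent $\Gamma\vdash\Delta$.

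The later sections are not needed for Theorem 1. Section 4 proves two results that are, to my knowledge, new: one additional cut always suffices, and substitution cannot be eliminated from the cut-free system. Section 5 gives a short proof of the atomic refinement in [3].

**Credit.** Expressing substitution by a quantifier and an equation is classical; see Tarski [5]. So is splitting a simultaneous substitution by means of temporary variables. A cut on $\exists y.\,y=t$ already appears in [3, Lemma 1]. There $y$ is a new variable, which leaves a renaming for stages 2–5 to remove. Brocci and Leigh [6] note, for a different cyclic calculus, that a substitution rule is derivable from the equality rules and cut. I have seen only an excerpt of that paper, and I claim no priority for that general idea.

## 2. The system

We use the standard definitions [2, 3, 4], with an arbitrary signature and arbitrary inductive definitions. Sequents are pairs of finite sets of formulas, taken up to renaming of bound variables. Commas denote union. Substitution is simultaneous and capture-avoiding. The proof of Theorem 1 needs only the following rules.

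$$
\dfrac{\Gamma\vdash\Delta}{\Gamma[\theta]\vdash\Delta[\theta]}\,(\mathrm{Subst})
\qquad
\dfrac{\Gamma\vdash\varphi,\Delta\qquad\Gamma,\varphi\vdash\Delta}{\Gamma\vdash\Delta}\,(\mathrm{Cut})
$$

$$
\dfrac{\Gamma,\varphi\vdash\Delta}{\Gamma,\exists x.\varphi\vdash\Delta}\,(\exists\mathrm L),\ x\notin\mathrm{FV}(\Gamma,\Delta)
\qquad
\dfrac{\Gamma\vdash\varphi[t/x],\Delta}{\Gamma\vdash\exists x.\varphi,\Delta}\,(\exists\mathrm R)
$$

$$
\dfrac{\Gamma[u/x,t/y]\vdash\Delta[u/x,t/y]}{\Gamma[t/x,u/y],\,t=u\vdash\Delta[t/x,u/y]}\,({=}\mathrm L)
\qquad
\dfrac{}{\Gamma\vdash t=t,\Delta}\,({=}\mathrm R)
$$

The other rules are the identity axiom, weakening (Wk), the usual rules for the connectives and $\forall$, and the rules (UL) and (UR) that unfold an inductive atom on the left and right. As in [2, 3, 4], an eigenvariable need only be fresh for the conclusion of its own inference.

A *pre-proof* is a finite derivation tree in which each open leaf, or *bud*, is linked to an internal node with the same sequent, its *companion*. Paths go from conclusions to premises and from buds to companions.

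A *trace* along a path chooses an inductive atom in each antecedent. It moves as follows.

- At (Subst), it moves from $A[\theta]$ to $A$, where $A\in\Gamma$.
- At (=L), it moves from $A[t/x,u/y]$ to $A[u/x,t/y]$, where $A\in\Gamma$.
- At (UL), it may move from the unfolded atom to an inductive atom produced by the unfolding. Such a step is *progress*.
- Otherwise it stays on the same formula.

A *proof* is a pre-proof satisfying the *global trace condition*: every infinite path has a tail carrying a trace that progresses infinitely often.

## 3. Proof of Theorem 1

Let $\pi$ be a proof. Call a substitution $[t/x]$ *elementary* if $x$ does not occur in $t$.

**Step 1: make every substitution elementary.** Consider a (Subst) inference with premise $\Gamma\vdash\Delta$ and $\theta=[t_1/x_1,\dots,t_n/x_n]$. We may assume $n\ge1$, writing the empty substitution as $[x/x]$. Choose distinct variables $z_1,\dots,z_n$ that occur in none of $\Gamma,\Delta,x_i,t_i$. For every formula $A$ in $\Gamma\cup\Delta$,

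$$
A[\theta]=A[z_1/x_1]\cdots[z_n/x_n]\,[t_1/z_1]\cdots[t_n/z_n].\tag{1}
$$

All $2n$ factors are elementary. Replace the inference by the corresponding chain of $2n$ (Subst) inferences. By (1), a trace can still pass from $A[\theta]$ to $A$.

**Step 2: derive each elementary substitution.** Let $[t/x]$ be elementary, and put $\Gamma'=\Gamma[t/x]$ and $\Delta'=\Delta[t/x]$. Replace the (Subst) inference from $\Gamma\vdash\Delta$ to $\Gamma'\vdash\Delta'$ by

$$
\dfrac{
\dfrac{\dfrac{}{\Gamma'\vdash t=t,\ \Delta'}\,({=}\mathrm R)}{\Gamma'\vdash\exists x.\,t=x,\ \Delta'}\,(\exists\mathrm R)
\qquad
\dfrac{\dfrac{\Gamma\vdash\Delta}{\Gamma',\ t=x\vdash\Delta'}\,({=}\mathrm L)}{\Gamma',\ \exists x.\,t=x\vdash\Delta'}\,(\exists\mathrm L)
}{\Gamma'\vdash\Delta'}\,(\mathrm{Cut}).\tag{2}
$$

Since $x$ does not occur in $t$, the formula $(t=x)[t/x]$ is $t=t$, and $x$ is not free in $\Gamma',\Delta'$. This justifies (∃R) and (∃L). The (=L) inference is the instance of that rule in which $u$ is $x$ and $y$ is a new variable.

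On the right branch, a trace stays on $A[t/x]$ through (Cut) and (∃L), and then moves to $A$ at (=L). This is the move it made at (Subst).

**Step 3: check the trace condition.** Every node of $\pi$ is still present with its old sequent, so we keep the bud–companion links. This gives a pre-proof of the same sequent without (Subst).

An infinite path never enters the left branch of a copy of (2), since that branch ends in an axiom. So, apart from a finite initial segment, it is an infinite path of $\pi$ with its (Subst) edges subdivided. A tail of that path of $\pi$ carries an infinitely progressing trace. By Steps 1 and 2, this trace extends across the subdivided edges. Its progress steps occur at (UL) inferences, which are unchanged. Hence the new pre-proof is a proof. ∎

For example, take $\theta=[sx/x]$. Reading upwards, the construction changes $P(sx)$ to $P(z)$. The variable $x$ has now disappeared and is available again, so a second copy of (2) changes $P(z)$ to $P(x)$.

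In general, a substitution for $n$ variables is replaced by exactly $10n$ inferences, and the rest of the proof is untouched.

## 4. One cut is sufficient, and sometimes necessary

All the cuts introduced above can be merged into one. Let $E$ be the sentence $\forall w\,\exists x.\,w=x$.

**Theorem 2.** *Every proof $\pi$ can be turned into a proof of the same sequent without* (Subst) *that has just one additional cut. This cut is at the root and has cut formula $E$.*

*Proof.* Apply Step 1, and add $E$ to every antecedent. Since $E$ is closed, this preserves all inferences, links and traces. In place of (2), use

$$
\dfrac{\dfrac{\dfrac{E,\Gamma\vdash\Delta}{E,\Gamma',\ t=x\vdash\Delta'}\,({=}\mathrm L)}{E,\Gamma',\ \exists x.\,t=x\vdash\Delta'}\,(\exists\mathrm L)}{E,\Gamma'\vdash\Delta'}\,(\forall\mathrm L).
$$

The last inference instantiates $E$ at $t$. It may retain $E$ because antecedents are sets. Step 3 applies as before.

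If $\Gamma_0\vdash\Delta_0$ is the conclusion of $\pi$, we now have a proof of $E,\Gamma_0\vdash\Delta_0$ with no (Subst) and no new cut. Cut it against $\Gamma_0\vdash E,\Delta_0$, which follows by (=R), (∃R) and (∀R). ∎

To see that this cut cannot be dropped, take the function symbols $0$ and $s$, and define inductive predicates $N$ and $R$ by

$$
\dfrac{}{N(0)}\qquad\dfrac{N(x)}{N(sx)}\qquad\dfrac{}{R(0,y)}\qquad\dfrac{R(x,sy)}{R(sx,y)}.
$$

The rule (UL) for $N$, with $z$ fresh, and the two rules (UR) for $R$ are

$$
\dfrac{\Gamma,a=0\vdash\Delta\qquad\Gamma,a=sz,N(z)\vdash\Delta}{\Gamma,N(a)\vdash\Delta}
\qquad
\dfrac{}{\Gamma\vdash R(0,b),\Delta}
\qquad
\dfrac{\Gamma\vdash R(a,sb),\Delta}{\Gamma\vdash R(sa,b),\Delta}.
$$

**Theorem 3.** *The sequent $N(x)\vdash R(x,y)$ has a cut-free proof, but has no proof that avoids both* (Cut) *and* (Subst).

*Proof.* Here is a cut-free proof, with the bud and its companion marked by $\star$. The substitution is $[z/x,sy/y]$.

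$$
\dfrac{
\dfrac{\dfrac{}{\vdash R(0,y)}\,(\mathrm{UR})}{x=0\vdash R(x,y)}\,({=}\mathrm L)
\qquad
\dfrac{\dfrac{\dfrac{N(x)\vdash R(x,y)\ \ \star}{N(z)\vdash R(z,sy)}\,(\mathrm{Subst})}{N(z)\vdash R(sz,y)}\,(\mathrm{UR})}{x=sz,\ N(z)\vdash R(x,y)}\,({=}\mathrm L)
}{N(x)\vdash R(x,y)\ \ \star}\,(\mathrm{UL})
$$

The $N$-atoms form a trace that progresses once on each round of the cycle.

Now suppose that $\pi$ is a proof with neither (Cut) nor (Subst). By induction from the root, every antecedent consists of equations and $N$-atoms, and every succedent consists of $R$-atoms. Indeed, the only rules applicable to such sequents are (Wk), (=L) and the three unfolding rules above, and these preserve the form.

Since $\pi$ is finite, we can choose $n$ greater than the number of occurrences of $s$ in any term of $\pi$. Interpret $0$ and $s$ as zero and successor, and consider assignments $\rho$ of values in $\{0,\dots,n\}$ to the variables. Under such an assignment, *every term in $\pi$ has value less than $2n$*.

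Say that $\rho$ *fits* a node if

- every equation in its antecedent is true under $\rho$;
- $\rho(a)\le n$ for every $N(a)$ in its antecedent; and
- $\rho(a)+\rho(b)=2n$ for every $R(a,b)$ in its succedent.

The assignment with constant value $n$ fits the root. Given a node and an assignment that fits it, we find a successor node and a fitting assignment as follows.

- At a bud, (Wk) or (=L), keep $\rho$. In the last case, the exchanged terms have equal values.
- At (UR) with principal formula $R(sa,b)$, keep $\rho$. Passing to $R(a,sb)$ preserves the sum.
- (UR) with principal formula $R(0,b)$ cannot occur at this node, since it would give $\rho(b)=2n$.
- At (UL) on $N(a)$, if $\rho(a)=0$, take the left premise and keep $\rho$. Otherwise take the right premise and give the fresh variable $z$ the value $\rho(a)-1$.

This produces an infinite path. Along any trace on a tail of this path, the value of the argument of $N$ never increases, and it decreases at each progress step. So no such trace progresses infinitely often. This contradicts the global trace condition. ∎

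## 5. Atomic substitutions

Finally, we reprove the refinement for atomic substitutions. The counting of fresh variables comes from [3]. A finite product graph replaces their sequence of infinite proofs.

**Theorem 4** ([3, Theorem 3]). *If every substitution in a proof $\pi$ is atomic, then its conclusion has a proof without* (Subst) *that uses only rules occurring in $\pi$.*

*Proof.* Identify each bud with its companion, and write $S_v$ for the sequent at node $v$. Let $V$ be the finite set of variables that occur in $\pi$ freely, as eigenvariables, or in substitutions. Let $K$ be the finite set of constants in its substitutions. The maps $V\to V\cup K$ form a finite set $M$ of substitutions. It contains the identity and the substitutions of $\pi$, and it is closed under composition.

Form a finite graph $G$ with vertices $(v,\sigma)$, for $\sigma\in M$, labelled by $S_v[\sigma]$. For each premise $w$ of $v$, draw one edge from $(v,\sigma)$ to $(w,\sigma')$, where $\sigma'$ is chosen as follows.

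- If the rule at $v$ is (Subst) with substitution $\theta$, let $\sigma'$ be $\theta$ followed by $\sigma$. The two ends of the edge have the same label.
- Otherwise, let $Y$ be the possibly empty set of eigenvariables for the premise $w$. It is disjoint from $\mathrm{FV}(S_v)$, and $\sigma$ cannot increase the number of free variables. Hence $V\setminus\mathrm{FV}(S_v[\sigma])$ has at least $|Y|$ elements. Let $\sigma'$ map $Y$ injectively into this set and agree with $\sigma$ elsewhere.

In the second case, $(v,\sigma)$ and its successors form an instance of the rule at $v$. This is because each rule other than (Subst) is preserved by substitution, provided its eigenvariables stay distinct and fresh. (In (=L), first rename the placeholders $x,y$ to lie outside $V$.)

In both cases, a trace step from $A$ to $B$ in $\pi$ gives a step from $A[\sigma]$ to $B[\sigma']$ in $G$, and progress is preserved. Every infinite path of $G$ projects to an infinite path of $\pi$, so $G$ satisfies the global trace condition. In particular, no cycle consists only of (Subst) edges. These edges change neither the sequent nor the traced formula, so we may contract them.

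Unfold the resulting graph from the image of $(\text{root},\mathrm{id})$. Stop each branch at its first repeated vertex, and make that vertex a bud whose companion is the earlier occurrence. This gives a finite pre-proof without (Subst) that uses only rules of $\pi$. Its infinite paths follow paths of the contracted graph, so it is a proof. ∎
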